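\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\TW}{\mathcal{TW}}
\newcommand{\TD}{\mathcal{TD}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\lC}{\mathsf{C}}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\poly}{poly}

\title{How Deep at Optimal Width?\\ Tight Bounds for Graphs of Bounded Treewidth and Treedepth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Equivalence in counting logic with $k$ variables and quantifier rank $q$ is homomorphism indistinguishability over the class $\T^k_q$ of graphs that have a tree decomposition of width less than $k$ and depth at most $q$. Fluck, Seppelt, and Spitzer separated $\T^k_q$ from the class $\TW_{k-1}\cap\TD_q$ of graphs of treewidth less than $k$ and treedepth at most $q$, for $q$ sufficiently larger than $k$. We show that the classes differ exactly when $2\le k<q$, and we determine the gap up to an absolute constant factor throughout this range: the least $q'$ with $\TW_{k-1}\cap\TD_q\subseteq\T^k_{q'}$ is $\Theta(2^{q-k/2})$. We also show that $3k-3$ variables, and no fewer, avoid an exponential dependence on $q$. All results carry over to homomorphism indistinguishability.
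\end{abstract}

\section{Introduction}

The two basic resources of first-order logic with counting quantifiers $\lC$ are the number of variables and the quantifier rank. Both can be described by homomorphism counts. Two graphs agree on the $k$-variable fragment if and only if they are homomorphism indistinguishable over the class $\TW_{k-1}$ of graphs of treewidth less than $k$ \cite{Dvorak}. For quantifier rank $q$, this role is played by the class $\TD_q$ of graphs of treedepth at most $q$ \cite{Grohe}. For the fragment $\lC^k_q$ obeying both restrictions, it is played by the class $\T^k_q$ of graphs with a $k$-pebble forest cover of depth at most $q$ \cite{ADW,DJR}.

Fluck, Seppelt, and Spitzer \cite{FSS} discovered that $\T^k_q$ can be smaller than $\TW_{k-1}\cap\TD_q$. They proved this for $2\le k-1\le q/(3+\log_2 q)$ and for $k=2<q$, and lifted the separation to homomorphism indistinguishability. Adler and Fluck \cite{AF} then showed that $\T^k_q$ is homomorphism distinguishing closed. The joint journal version \cite{AFSS} still requires $q$ to be sufficiently larger than $k$ for the separation.

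We first remove this hypothesis. In fact, no saving of variables at all is possible if the depth has to remain $q$.

\begin{theorem}\label{thm:range}
Let $k,k',q\ge1$. Then $\TW_{k-1}\cap\TD_q\subseteq\T^{k'}_q$ if and only if $k=1$ or $k'\ge q$. In particular, $\T^k_q\subsetneq\TW_{k-1}\cap\TD_q$ if and only if $2\le k<q$.
\end{theorem}

This leads to the question of how far apart the two classes are. Let
\[
 \Delta(k,q)=\min\{q'\mid \TW_{k-1}\cap\TD_q\subseteq\T^k_{q'}\}.
\]
The grids used in \cite{FSS}, following F\"urer \cite{Furer}, give a lower bound of order $2^{q/(k-1)}$ for fixed $k$. That $\Delta(k,q)$ is finite can be deduced from work on the tree-diameter of graphs without long paths \cite{Jia}. Our main result determines $\Delta(k,q)$ up to a constant factor, uniformly in both parameters.

\begin{theorem}\label{thm:depth}
There is an absolute constant $c$ such that, for all $2\le k<q$,
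\[
 \tfrac14\cdot 2^{q-k/2}\le\Delta(k,q)\le c\cdot2^{q-k/2}.
\]
\end{theorem}

For $k\ge q$, depth $q$ suffices. Thus giving up a single variable, from $q$ to $q-1$, raises the required depth from $q$ to $\Theta(2^{q/2})$.

Most of the work lies in the upper bound. We improve a tree decomposition by contracting disjoint paths, a technique from Bellenbaum and Diestel's proof \cite{BD} of Thomas's theorem on lean decompositions \cite{Thomas}. We then analyse a decomposition that admits no improvement along a forest cover. A related comparison of two decompositions underlies the Dealternation Lemma of Boja\'nczyk and Pilipczuk \cite{BP}.

Next, we find the exact number of variables at which the exponential growth stops.

\begin{theorem}\label{thm:threshold}
Let $k\ge2$ and $q\ge1$. Then $\TW_{k-1}\cap\TD_q\subseteq\T^{3k-3}_{2kq}$. On the other hand, $\TW_{k-1}\cap\TD_q\subseteq\T^{3k-4}_{q'}$ implies $6(q')^2\ge2^{\lfloor q/(k-1)\rfloor}-1$.
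\end{theorem}

The inclusion adapts the classical way of balancing tree decompositions \cite{BH}. For forests it is known, with the better depth $2q$, from the study of search trees on trees \cite{Bose,BK}.

Finally, the theorem of Adler and Fluck turns these statements about graph classes into statements about logic.

\begin{corollary}\label{cor:semantic}
Let $k,q\ge1$. Homomorphism indistinguishability over $\TW_{k-1}\cap\TD_q$ is strictly finer than $\lC^k_q$-equivalence if and only if $2\le k<q$. In this range, the least $q'$ for which it is implied by $\lC^k_{q'}$-equivalence is $\Theta(2^{q-k/2})$. Moreover, it is implied by $\lC^{3k-3}_{2kq}$-equivalence but not by $\lC^{q-1}_q$-equivalence.
\end{corollary}

\section{Preliminaries}

\paragraph{Notation.}
Graphs are finite and simple, and we identify vertex sets with the subgraphs they induce. We write $N(U)$ for the set of vertices outside $U$ with a neighbour in $U$, and $N[U]=U\cup N(U)$. A \emph{separation} of $G$ is a pair $(P,Q)$ with $P\cup Q=V(G)$ and no edge between $P\setminus Q$ and $Q\setminus P$. Its \emph{order} is $|P\cap Q|$. By $\poly(x)$ we denote a quantity bounded by $c(x+1)^c$ for an absolute constant $c$. Constants in $O(\cdot)$ are absolute as well.

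\paragraph{Treewidth and Treedepth.}
A \emph{tree decomposition} $(T,\beta)$ of $G$ assigns a bag $\beta(t)\subseteq V(G)$ to each node of a tree $T$, such that each edge lies in a bag and the nodes whose bags contain a given vertex form a non-empty subtree. Its \emph{width} is the largest bag size minus one. The \emph{adhesion set} of an edge $st$ of $T$ is $\beta(s)\cap\beta(t)$. If $T$ is rooted, the \emph{depth} is the largest size of the union of the bags on a root-to-leaf path. Every clique lies in a bag, and the nodes whose bags meet a connected set form a subtree.

A \emph{forest cover} of $G$ is a rooted forest on $V(G)$, with ancestor order $\preceq$, in which adjacent vertices are comparable. We put $d(x)=|\{y\mid y\preceq x\}|$. The \emph{height} is $\max_x d(x)$, and the treedepth $\td(G)$ is the least height of a forest cover. A \emph{$k$-pebble forest cover} in addition has a map $p\colon V(G)\to\{1,\dots,k\}$ with $p(u)\ne p(w)$ whenever $uv\in E(G)$ and $u\prec w\preceq v$. The class $\T^k_q$ consists of the graphs with such a cover of height at most $q$.

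\begin{theorem}[\cite{FSS}]\label{thm:equiv}
A graph lies in $\T^k_q$ if and only if it has a rooted tree decomposition of width less than $k$ and depth at most $q$.
\end{theorem}

Let $P^w_n$ be the graph on $u_1,\dots,u_n$ in which $u_iu_j$ is an edge if $1\le|i-j|\le w$. Its treewidth is at most $w$. A \emph{block} is a set of $w$ consecutive vertices. Repeatedly deleting the middle block gives $\td(P^w_n)\le wh$ for $n=w(2^h-1)$, and it is well known that equality holds for $w=1$.

\paragraph{Territories.}
Fix a forest cover of a connected graph $G$. Every connected set $C$ has a $\preceq$-least vertex $\tp(C)$. The \emph{children} of $C$ are the components of $C-\tp(C)$. Iterating $j\ge0$ times gives the \emph{descendants at distance $j$}. The descendants of $V(G)$ are called \emph{territories}. Each vertex is the top of exactly one territory, so the territories are the subtrees of a forest cover whose height is no larger.

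\begin{observation}\label{obs:territory}
A connected graph lies in $\T^k_q$ if and only if it has a forest cover of height at most $q$ with $|N(C)|<k$ for all territories $C$.
\end{observation}
\begin{proof}
Each $u\in N(C)$ satisfies $u\prec\tp(C)$ and has a neighbour $v\succeq\tp(C)$. So in a pebble forest cover, $p$ is injective on $N(C)\cup\{\tp(C)\}$. Conversely, these sets are the bags of a rooted tree decomposition of depth at most $q$.
\end{proof}

\section{Trading Width against Depth}\label{sec:trade}

\subsection{Separating $\T^k_q$ from $\TW_{k-1}\cap\TD_q$ for All Parameters}

To prove Theorem~\ref{thm:range}, we force a vertex to lie below $q-1$ of its neighbours.

\begin{lemma}\label{lem:tree}
For every $q\ge2$ there is a tree in $\TD_q\setminus\T^{q-1}_q$.
\end{lemma}
\begin{proof}
Let $G_1$ be a single vertex $z$. For $i\ge2$, obtain $G_i$ from $G_{i-1}$ by adding a neighbour $x_i$ of $z$ and three new paths of treedepth $i-1$, each joined to $x_i$ by one edge. Deleting $x_i$ shows inductively that $\td(G_i)\le i$.

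If $y\ne x_i$, then some component of $G_i-y$ contains two of these paths and hence has treedepth at least $i$. So every forest cover of $G_i$ of height at most $i$ has root $x_i$, and it induces a forest cover of $G_{i-1}$ of height at most $i-1$. Consequently $x_q\prec\dots\prec x_2\prec z$ in every forest cover of $G_q$ of height at most $q$. As all $x_i$ are adjacent to $z$, these $q$ vertices need distinct pebbles.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
Edgeless graphs lie in $\T^1_1$, and the choice $p=d$ shows $\TD_q\subseteq\T^q_q$. In all other cases Lemma~\ref{lem:tree} refutes the inclusion.
\end{proof}

\subsection{The Depth at Optimal Width}

For the lower bound, we attach a large clique to both ends of a thin strip. In a forest cover, the clique and the strip can be placed side by side. In a tree decomposition, the clique has to be carried along the entire strip, which leaves no room to skip any part of it. Appendix~\ref{app:lower} chains such gadgets to prove the following.

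\begin{proposition}\label{prop:lower}
For $2\le k<q$, there is a graph in $\TW_{k-1}\cap\TD_q$ all of whose rooted tree decompositions of width less than $k$ have depth at least $2^{q-k/2-2}$.
\end{proposition}

The matching upper bound completes Theorem~\ref{thm:depth}.

\begin{proposition}\label{prop:upper}
For $2\le k<q$, every graph in $\TW_{k-1}\cap\TD_q$ has a rooted tree decomposition of width less than $k$ and depth $O(2^{q-k/2})$.
\end{proposition}

We build this decomposition in phases. Each phase takes a cheapest path of bags that leads from the current boundary to the top of the remaining component. To count the vertices on this path, we follow the forest cover downwards. Roughly speaking, the number of relevant components can double from one level to the next only if a boundary vertex is lost. After about $q-k$ such losses, a component can be decomposed using its treedepth alone. From then on, doubling takes two levels. This accounts for the bound $2^{q-k}\cdot2^{k/2}$. The proof is given in Appendix~\ref{app:upper}.

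\subsection{The Threshold at $3k-3$}

Binary search in a tree decomposition keeps two adhesion sets and places a third one. This takes $3(k-1)$ pebbles. With one pebble fewer, a part of $P^{k-1}_n$ that is enclosed on both sides can never be split. These two remarks lead to Theorem~\ref{thm:threshold}, see Appendix~\ref{app:threshold}.

\section{Homomorphism Indistinguishability}

Write $G\equiv_{\mathcal F}H$ if every $F\in\mathcal F$ has equally many homomorphisms to $G$ and to $H$. We use two known results.

\begin{theorem}[\cite{DJR} and \cite{AF}]\label{thm:known}
Let $k,q\ge1$.
\begin{enumerate}
\item Graphs $G$ and $H$ satisfy the same $\lC^k_q$-sentences if and only if $G\equiv_{\T^k_q}H$.
\item For every $F\notin\T^k_q$, there are graphs $G\equiv_{\T^k_q}H$ with $\hom(F,G)\ne\hom(F,H)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{cor:semantic}]
By Theorem~\ref{thm:known}, $\lC^{k'}_{q'}$-equivalence implies $\equiv_{\mathcal F}$ if and only if $\mathcal F\subseteq\T^{k'}_{q'}$. Take $\mathcal F=\TW_{k-1}\cap\TD_q$, which contains $\T^k_q$, and apply Theorems~\ref{thm:range}--\ref{thm:threshold}.
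\end{proof}

\section{Outlook}

We have determined the width needed to retain depth $q$ exactly, and the depth needed to retain width $k-1$ up to a constant factor. The constant $c$ that our proof gives is very large, and we have not tried to optimise it. For fixed $k<k'<3k-3$, the least $q'$ with $\TW_{k-1}\cap\TD_q\subseteq\T^{k'}_{q'}$ is exponential in $q$ by Theorems~\ref{thm:depth} and~\ref{thm:threshold}, but we do not know the base. We also leave open whether the depth $2kq$ in Theorem~\ref{thm:threshold} can be lowered to $O(q)$.

\appendix

\section{Material Omitted in Section~\ref{sec:trade}}

\subsection{Carrying a Clique along a Strip (Proof of Proposition~\ref{prop:lower})}\label{app:lower}

Every path in a rooted tree is covered by two root-to-leaf paths. It therefore suffices to find, in any tree decomposition $(T,\beta)$ of width less than $k$, a path whose bags together contain at least $2^{q-k/2-1}$ vertices.

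\paragraph{The case $k\le4$.}
Join a clique $Y$ of size $k-2$ completely to $P^1_n$, where $n=2^{q-k+2}-1$. The resulting graph lies in $\TW_{k-1}\cap\TD_q$. The nodes of $T$ whose bags contain $Y$ form a subtree. Deleting $Y$ from these bags gives a decomposition of $P^1_n$ of width one. None of its bags is $\{u_i,u_j\}$ with $|i-j|\ge2$, since otherwise it would also be a decomposition of a graph with a cycle. Take a path in this subtree from a bag containing $u_1$ to a bag containing $u_n$. All its adhesion sets are non-empty, so its bags contain all $n\ge2^{q-k/2-1}$ vertices $u_i$.

\paragraph{The case $k\ge5$.}
Let $h=\lfloor(k-3)/2\rfloor$ and $m=2^{h+1}+2$. A \emph{gadget} consists of $P^2_m$ and a clique $Y$ of size $k-3$ that is joined completely to $u_1,u_2,u_{m-1},u_m$. Its \emph{ends} are $u_1$ and $u_m$. Let $G$ be a chain of $g=2^{q-k+1}-2\ge2^{q-k}$ gadgets, in which $u_m$ of each gadget is identified with $u_1$ of the next.

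The bags $Y\cup\{u_i,u_{i+1},u_{i+2}\}$ show that $G\in\TW_{k-1}$. For the treedepth, arrange the $g+1$ ends as in a forest cover of a path, with height $q-k+1$. For each gadget, put $u_2$ and then $u_{m-1}$ below the deeper of its ends. What remains of the gadget is the disjoint union of $Y$ and $P^2_{m-4}$. Both have treedepth at most $k-3$, so $G\in\TD_q$.

Fix a gadget, and take a path in $T$ from a bag containing $Y\cup\{u_1,u_2\}$ to a bag containing $Y\cup\{u_{m-1},u_m\}$. Each bag on it consists of $Y$ and at most three further vertices. Each adhesion set on it separates $\{u_1,u_2\}$ from $\{u_{m-1},u_m\}$ in $P^2_m$, and therefore contains a pair $\{u_i,u_{i+1}\}$. List one such pair for each edge, put $\{u_1,u_2\}$ in front and $\{u_{m-1},u_m\}$ at the end. Successive pairs share a bag, so their indices differ by at most one. Hence, for every $i\le m-2$, some node $t_i$ on the path has the bag $Y\cup\{u_i,u_{i+1},u_{i+2}\}$.

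Let $2\le i\le m-3$. The vertex $u_1$ together with all earlier gadgets is a connected set that misses $\beta(t_i)$. The same holds for $u_m$ together with all later gadgets. Since $t_i$ lies between a bag containing $u_1$ and a bag containing $u_m$, the subtrees of these two sets lie in different components of $T-t_i$.

Now let $\Pi$ be a path in $T$ from a bag containing the first end of the chain to a bag containing the last end. Then $\Pi$ contains $t_2,\dots,t_{m-3}$ for every gadget. Its bags thus contain at least $g(m-2)\ge2^{q-k+h+1}\ge2^{q-k/2-1}$ vertices. \qed

\subsection{Binary Search (Proof of Theorem~\ref{thm:threshold})}\label{app:threshold}

\paragraph{The inclusion.}
Let $G\in\TW_{k-1}\cap\TD_q$, without loss of generality connected. Fix a forest cover $F$ of height at most $q$ and a tree decomposition $(T,\beta)$ of width less than $k$ in which adjacent bags differ. Adhesion sets then have at most $k-1$ vertices. For a subtree $S$ of $T$, let $V_S$ be the set of vertices that occur only in bags of $S$, and let $\partial S$ be the union of the adhesion sets of the edges leaving $S$.

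We build a new forest cover by deleting one vertex at a time and continuing separately in each component. Suppose the current component is a component of $G[V_S]$, and we go on to delete its vertices in a set $Z$. Throughout, the neighbourhood of the current component and the next vertex to be deleted lie in $\partial S\cup Z$. If $Z$ is the adhesion set of an edge of $S$, or the bag of a node of $S$, then each resulting component is a component of $G[V_{S'}]$, where $S'$ is a component of $S$ minus that edge or node.

A \emph{stage} starts with a component $C$ of $G[V_S]$, where at most two edges leave $S$. Initially $S=T$. Choose $t\in S$ whose bag contains the top of $C$ with respect to $F$.
\begin{itemize}
\item If at most one edge leaves $S$, delete $\beta(t)$.
\item If two edges $e_1,e_2$ leave $S$, let $s$ be the node nearest to $t$ on the path between them. Unless $e_1$ is incident with $s$, first delete the adhesion set of the edge from $s$ towards $e_1$. In the subtree containing $s$, delete $\beta(s)$. If $t\ne s$, the subtree now containing $t$ has one leaving edge, and there we delete $\beta(t)$.
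\end{itemize}
The set $\partial S\cup Z$ has size at most $3k-3$ when $Z$ is the adhesion set, and at most $2k-1\le3k-3$ when $Z$ is a bag. A stage uses at most $2k$ levels. Every resulting subtree has at most two leaving edges and avoids $t$, so every resulting component avoids the top of $C$. Hence there are at most $q$ successive stages, and Observation~\ref{obs:territory} applies.

\paragraph{The lower bound.}
Let $w=k-1$ and $n=w(2^{\lfloor q/w\rfloor}-1)$, where we may assume $n>0$. Then $P^w_n\in\TW_{k-1}\cap\TD_q$. By Observation~\ref{obs:territory}, it has a forest cover of height at most $q'$ with $|N(C)|\le3w-2$ for all territories $C$. Every territory has at most two children.

Call a territory $C$ \emph{inner} if it avoids the first and the last block. Then $N(C)$ contains the block before the first vertex of $C$ and the block after its last vertex. If $C$ had two children, the block following the earlier child would be a third, disjoint block in $N(C)\cup\{\tp(C)\}$. This is impossible. So inner territories have at most one child, and hence at most $q'$ vertices. At most $2wq'$ territories are not inner. Therefore $n\le2wq'(1+2q')\le6w(q')^2$. \qed

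\section{Proof of Proposition~\ref{prop:upper}}\label{app:upper}

Let $G\in\TW_{k-1}\cap\TD_q$, without loss of generality connected. Fix a forest cover of height at most $q$ whose subtrees are its territories. We begin with a counting lemma that will be used twice.

\begin{lemma}\label{lem:branches}
Let $C$ be a connected set, $B$ a vertex set, and $j,r\ge0$. Suppose that for no $Y\subseteq C$ with $|Y|\le j$ can the components of $C-Y$ be divided into two groups that each contain more than $r$ vertices of $B$. Then at most $3r+1$ descendants of $C$ at distance $j$ meet $B$.
\end{lemma}
\begin{proof}
Let $C_0=C$, and let $C_{i+1}$ be a child of $C_i$ with the most vertices of $B$. Stop at $C_j$, or earlier if there is no child. Each child that was passed over has at most $r$ vertices of $B$, since otherwise it and the chosen child violate the hypothesis. All children passed over are components of $C-Y$, where $Y$ consists of the tops of the $C_i$ with $i<j$. If together they had more than $3r$ vertices of $B$, we could collect a group with between $r+1$ and $2r$ of them and leave at least $r+1$. So they have at most $3r$. Every descendant at distance $j$ other than $C_j$ lies in one of them.
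\end{proof}

\subsection{Optimal Sweeps}

Let $R\subseteq V(G)$ be connected, $X=N(R)$ and $v=\tp(R)$. Let $H$ be obtained from $G[N[R]]$ by making $X$ a clique. We call $R$ \emph{feasible} if $H\in\TW_{k-1}$. Until Appendix~\ref{app:assemble}, we fix a feasible set $R$. Subsets of $R$ have the same neighbourhood in $G$ and in $H$.

\begin{definition}
A \emph{sweep} is a tree decomposition $(T,\beta)$ of $H$ of width less than $k$ together with a path $1,\dots,m$ in $T$ whose bags $B_1,\dots,B_m$ satisfy $X\subseteq B_1$ and $v\in B_m$. Put $W=B_1\cup\dots\cup B_m$. The \emph{cost} of the sweep is the triple
\[
 \Bigl(\ \sum_{t=1}^m3^{|B_t|},\ \ |W|,\ \ \sum_{x\in W}d(x)\Bigr).
\]
\end{definition}

Fix a sweep of lexicographically least cost. We call $1,\dots,m$ \emph{times}, and the time of a node of $T$ is the nearest node of the path. Let $I_x$ be the set of times of the nodes whose bags contain $x$, and let $I_C=\bigcup_{x\in C}I_x$. If $x$ and $y$ are adjacent, then $I_x\cap I_y\ne\emptyset$. For a connected set $C$, in particular for a single vertex, $I_C$ is an interval. It equals $\{t\mid B_t\cap C\ne\emptyset\}$ if $C$ meets $W$, and it is a single time otherwise. For $U\subseteq R$, put
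\[
 n(U)=|U\cap W|\qquad\text{and}\qquad\mu(U)=\max_t|U\cap B_t|.
\]

We modify sweeps by the following operation, cf.\ \cite{BD}. Let $(P,Q)$ be a separation of $H$ of least order subject to $P_0\subseteq P$ and $Q_0\subseteq Q$, and let $Z=P\cap Q$. By Menger's theorem, there are disjoint paths $\pi_z$ in $H[P]$ from the vertices $z\in Z$ to $P_0$. To \emph{contract $P$} is to replace every bag $\beta(s)$ by
\[
 (\beta(s)\setminus P)\cup\{z\in Z\mid \pi_z\text{ meets }\beta(s)\}.
\]
The result is a tree decomposition of $H[Q]$. The new bag contains $\beta(s)\cap Q$ and is no larger than $\beta(s)$. It contains $Z$ if $P_0\subseteq\beta(s)$. Symmetrically, we can contract $Q$ along disjoint paths from $Z$ to $Q_0$.

\begin{lemma}\label{lem:lean}
For every time $t$ and every separation $(P,Q)$ of $H$,
\[
 \min\{|B_t\cap P|,|B_t\cap Q|\}\le|P\cap Q|.
\]
Hence, for $Y\subseteq V(H)$, the components of $H-Y$ cannot be divided into two groups that each contain more than $|Y\setminus B_t|$ vertices of $B_t$.
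\end{lemma}
\begin{proof}
Given a counterexample $(P',Q')$, choose $(P,Q)$ as above for $P_0=B_t\cap P'$ and $Q_0=B_t\cap Q'$. It is a counterexample too. Contract $P$ in one copy of $(T,\beta)$ and $Q$ in another. In both copies, the bag at $t$ contains $Z$ and is smaller than $B_t$. Joining the two copies of $t$ gives a tree decomposition of $H$.

The clique $X$ lies within $P$ or within $Q$. Follow $1,\dots,t$ in a copy that retains $X$, and then $t,\dots,m$ in a copy that retains $v$. This is a sweep in which at most the node $t$ is doubled. It is cheaper because $2\cdot3^{|B_t|-1}<3^{|B_t|}$.
\end{proof}

\begin{definition}
A \emph{piece} is a connected set $C\subseteq R\setminus\{v\}$ that meets $W$ and satisfies $x\prec\tp(C)$ for all $x\in N(C)$. A vertex $x\in N(C)$ is \emph{active} for $C$ if an endpoint of $I_x$ lies in $I_C$. We write $a(C)$ for the number of active vertices.
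\end{definition}

The children of a piece that meet $W$ are pieces. A neighbour that is not active lies in $B_t$ for all $t\in I_C$. Thus
\begin{equation}\label{eq:active}
 |N(C)\setminus B_t|\le a(C)\qquad\text{for all }t\in I_C.
\end{equation}
The next lemma says that a part of a piece can be moved off the path unless one of two obstructions is present.

\begin{lemma}\label{lem:jump}
Let $C$ be a piece, let $U\subseteq C$ satisfy $N(U)\cap C\subseteq W$, and let $t$ be a time with $U\cap B_t\ne\emptyset$. If $|N(U)|+\min\{\td(U),\mu(U)\}\le k$, then $|N(U)\setminus B_t|>|U\cap B_t|$.
\end{lemma}
\begin{proof}
Suppose that $|N(U)\setminus B_t|\le|U\cap B_t|$. Let $P_0=B_t\cap N[U]$, so that $|N(U)|\le|P_0|$. Let $Q_0=V(H)\setminus U$ if $\td(U)\le\mu(U)$, and $Q_0=W\setminus U$ otherwise. Choose $(P,Q)$ and $Z$ as above, taking $(N[U],V(H)\setminus U)$ if this separation has least order. In any case $|Z|\le|N(U)|$.

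We claim that $H[P]$ has a tree decomposition of width less than $k$ with $Z$ inside a bag. In the first case $P\setminus Q\subseteq U$. So $P\setminus Q$ has a decomposition with bags of size at most $\td(U)$, and we add $Z$ to all of them. In the second case, contract $Q$. As $Q_0\subseteq W$, every vertex of $Z$ now occurs in a bag of the path $1,\dots,m$. We may therefore add $Z$ to all bags of this path. The bag at time $s$ is then contained in $(B_s\cap U)\cup Z$, so its size is at most $\mu(U)+|N(U)|\le k$. This proves the claim.

Now contract $P$ in the original sweep, and attach the decomposition of $H[P]$ at $t$. Since $X\cup\{v\}\subseteq Q$, this is a sweep, and no bag on its path has grown. If $|Z|<|P_0|$, the bag at $t$ has shrunk, contradicting optimality. Otherwise $(P,Q)=(N[U],V(H)\setminus U)$, and $W$ is replaced by $(W\setminus U)\cup N(U)$. Here
\[
 |N(U)\setminus W|\le|N(U)\setminus B_t|\le|U\cap B_t|\le|U\cap W|.
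\]
So $|W|$ does not grow. The added vertices lie in $N(C)$ and thus have smaller $d$ than all removed vertices. At least one vertex is removed, so the cost again decreases.
\end{proof}

\begin{lemma}\label{lem:few}
Let $C$ be a piece.
\begin{enumerate}
\item $a(C)\ge1$.
\item For $Y\subseteq V(H)$, at most $6|Y|^2$ components of $H-Y$ are pieces.
\item For every time $t$, at most $3(a(C)+j)+1$ descendants of $C$ at distance $j$ meet $B_t$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $a(C)=0$, then $N(C)\subseteq B_t$ for all $t\in I_C$. Hence $|N(C)|+\mu(C)\le k$, and Lemma~\ref{lem:jump} with $U=C$ gives a contradiction.

By (1), each piece in (2) meets $B_t$ for one of the at most $2|Y|$ endpoints $t$ of the intervals $I_y$ with $y\in Y$. By Lemma~\ref{lem:lean}, each $B_t$ meets at most $2|Y|+1$ components of $H-Y$.

For (3), we may assume $t\in I_C$. For $Y\subseteq C$, the components of $C-Y$ are components of $H-(Y\cup N(C))$. By Lemma~\ref{lem:lean} and \eqref{eq:active}, Lemma~\ref{lem:branches} applies with $r=a(C)+j$.
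\end{proof}

\subsection{Types of Pieces}

Fix a piece $C_0$ and a number $h_0$ such that $C_0$ has no descendant at distance $h_0$. In this subsection and the next, all pieces are descendants of $C_0$. For a piece $C$ at distance $j$, put $h(C)=h_0-j\ge\td(C)$. Its \emph{excess} is
\[
 e(C)=h(C)+|N(C)|+2-k,
\]
and $e^+(C)=\max\{e(C),0\}$. Our aim is the following bound.

\begin{proposition}\label{prop:piece}
Every piece $C$ satisfies $n(C)\le\poly(|N(C)|)\cdot2^{(h(C)+e^+(C))/2}$.
\end{proposition}

The \emph{core} of $C$ is the interval $[\alpha,\omega]$, where
\[
 \alpha=\min_{x\in C\cap W}\max I_x\qquad\text{and}\qquad\omega=\max_{x\in C\cap W}\min I_x.
\]
If $\alpha>\omega$, we call $C$ \emph{flat}. In this case $C\cap W\subseteq B_\alpha$. Otherwise the core is a non-empty subinterval of $I_C$. The maximum $\mu(C)$ is attained in it, since $C\cap B_t\subseteq B_\alpha$ for $t<\alpha$ and $C\cap B_t\subseteq B_\omega$ for $t>\omega$. The \emph{slack} of a piece that is not flat is
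\[
 s(C)=k-\max_{\alpha\le t\le\omega}|N[C]\cap B_t|\ \ge0.
\]

Let $K=40$. A piece that is not flat is \emph{tight} if $e(C)>0$ and $s(C)\le K$, and \emph{loose} otherwise. A tight piece has \emph{type} $\mathsf S_{s(C)}$, a loose piece has type $\mathsf M_{\min\{\mu(C),K+1\}}$, and the flat pieces form one more type. When we pass to a child, the core and $N[C]$ can only shrink, and $e$ and $\mu$ do not increase. So the type stays the same or moves to the right in the list
\begin{equation}\label{eq:types}
 \mathsf S_0,\ \mathsf S_1,\ \dots,\ \mathsf S_K,\ \mathsf M_{K+1},\ \mathsf M_K,\ \dots,\ \mathsf M_1,\ \text{flat}.
\end{equation}

A \emph{peak} of $C$ is a time in the core that maximises, within the core, $|N[C]\cap B_t|$ if $C$ is tight and $|C\cap B_t|$ if $C$ is loose. Let $L^-(C)$ be the set of $x\in N(C)$ for which $\max I_x$ is at most the last peak. Let $L^+(C)$ be the set of $x\in N(C)$ for which $\min I_x$ is at least the first peak. Put
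\[
 b(C)=|L^-(C)|+|L^+(C)|\le2|N(C)|.
\]

\begin{lemma}\label{lem:marks}
If $C$ is tight, then $|L^-(C)|$ and $|L^+(C)|$ exceed $\min\{s(C),1\}$. If $C$ is loose, then $a(C)$ and $b(C)$ exceed $\min\{\mu(C),K\}$.
\end{lemma}
\begin{proof}
Let $C$ be tight and $U=\{y\in C\mid\max I_y\le\alpha\}$. Then $\emptyset\ne U\cap W\subseteq B_\alpha$. A neighbour $y$ of $U$ with $\max I_y>\alpha$ lies in $B_\alpha$, and every other neighbour lies in $L^-(C)$. Hence $N(U)\cap C\subseteq W$ and
\[
 |N(U)|+\mu(U)\le|N[C]\cap B_\alpha|+|L^-(C)|\le k-s(C)+|L^-(C)|.
\]
If $|L^-(C)|\le\min\{s(C),1\}$, then Lemma~\ref{lem:jump} gives $|L^-(C)|>|U\cap B_\alpha|\ge1$, a contradiction. The argument for $L^+(C)$ is symmetric.

Let $C$ be loose and $t$ a peak. Suppose that $|N(C)\setminus B_t|\le\min\{\mu(C),K\}$. If $e(C)\le0$, then $|N(C)|+\td(C)\le k$. If $s(C)>K$, then
\[
 |N(C)|+\mu(C)=|N[C]\cap B_t|+|N(C)\setminus B_t|\le k.
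\]
Both cases contradict Lemma~\ref{lem:jump} with $U=C$. It remains to note that all vertices of $N(C)\setminus B_t$ are active and lie in $L^-(C)\cup L^+(C)$.
\end{proof}

\begin{lemma}\label{lem:children}
Let $C$ be neither flat nor of type $\mathsf M_{K+1}$, and let $C_1,\dots,C_r$ be its children of the same type. Then $\sum_ib(C_i)\le b(C)+2$. If $C$ is tight, then also $\sum_i2^{e(C_i)}\le2^{e(C)}$.
\end{lemma}
\begin{proof}
A peak $t$ of $C_i$ is a peak of $C$. Moreover, $N[C]\cap B_t=N[C_i]\cap B_t$ in the tight case, and $C\cap B_t=C_i\cap B_t$ in the loose case. So $t$ lies in $I_{C_i}$ and in no other interval $I_{C_j}$. We can therefore number the children such that, for $i<j$, all peaks of $C_i$ precede $I_{C_j}$ and all peaks of $C_j$ follow $I_{C_i}$.

For $i<j$, it follows that $L^-(C_i)$ misses $N(C_j)$ and $L^+(C_j)$ misses $N(C_i)$. Thus the sets $L^-(C_i)$ are disjoint subsets of $L^-(C)\cup\{\tp(C)\}$, and likewise for $L^+$. This gives the first inequality.

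Let $C$ be tight and fix $j$. Consider the sets $L^-(C_i)$ with $i<j$ and $L^+(C_i)$ with $i>j$. Vertices of the former have their intervals before $I_{C_j}$, and vertices of the latter have them after $I_{C_j}$. So these $r-1$ sets are pairwise disjoint and miss $N(C_j)$. They are non-empty by Lemma~\ref{lem:marks}. Hence $|N(C_j)|\le|N(C)|+1-(r-1)$, that is, $e(C_j)\le e(C)-(r-1)$. Now use $r\le2^{r-1}$.
\end{proof}

Let $\D_j(C)$ be the set of pieces that are descendants of $C$ at distance $j$ and have the same type as $C$. By \eqref{eq:types}, all pieces in between have this type as well.

\begin{lemma}\label{lem:growth}
For every $j\ge0$, we have $|\D_j(C)|\le\poly(|N(C)|)\cdot\gamma^j$, where
\[
 \gamma=\begin{cases}
 2&\text{for type }\mathsf S_0,\\
 \sqrt2&\text{for types }\mathsf S_1,\dots,\mathsf S_K\text{ and }\mathsf M_3,\\
 7/5&\text{for types }\mathsf M_4,\dots,\mathsf M_{K+1}.
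 \end{cases}
\]
If $C$ is tight, then also $\sum_{D\in\D_j(C)}2^{e(D)}\le2^{e(C)}$.
\end{lemma}
\begin{proof}
The last assertion follows from Lemma~\ref{lem:children} by induction.

For all types except $\mathsf M_{K+1}$, we bound the sum of $b$ over $\D_j(C)$ using Lemmas~\ref{lem:marks} and~\ref{lem:children}. For type $\mathsf S_0$ we have $b\ge2$, so the sum grows by a factor of at most $2$ per level. For types $\mathsf M_4,\dots,\mathsf M_K$ we have $b\ge5$, and the factor is at most $7/5$. For types $\mathsf S_1,\dots,\mathsf S_K$ and $\mathsf M_3$ we have $b\ge4$. A piece $D$ with $r$ children of its type then satisfies $b(D)\ge\max\{4,4r-2\}\ge2r+2$. The sum of $b$ over $\D_2(D)$ is therefore at most $b(D)+2+2r\le2b(D)$. So the sum at most doubles in two levels.

Let $C$ have type $\mathsf M_{K+1}$, and put $A_j=\sum_{D\in\D_j(C)}a(D)\ge|\D_j(C)|$. First consider those $D\in\D_j(C)$ for which a vertex of $N(C)$ is active. Each of them meets one of at most $2|N(C)|$ fixed bags and has $a(D)\le|N(C)|+j$. By Lemma~\ref{lem:few}(3), they contribute $\poly(|N(C)|+j)$ to $A_j$.

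For any other $D$, all active vertices are tops of pieces between $C$ and $D$. Let $E$ be the largest of these pieces whose top is active for $D$, and let $\tau$ be the distance from $E$ to $D$. Then $E\in\D_{j-\tau}(C)$, and $K<a(D)\le\tau$ by Lemma~\ref{lem:marks}. Moreover, $D$ meets the bag at an endpoint of $I_{\tp(E)}$. By Lemma~\ref{lem:few}(3), a given $E$ arises from at most $2(3(a(E)+\tau)+1)\le14\tau\,a(E)$ pieces $D$. Hence
\[
 A_j\le\poly(|N(C)|+j)+\sum_{K<\tau\le j}14\tau^2A_{j-\tau}.
\]
Since $\sum_{\tau>40}14\tau^2(5/7)^\tau<1/2$, induction gives $A_j\le\poly(|N(C)|)\cdot(7/5)^j$.
\end{proof}

For the two remaining loose types, we bound $n(C)$ directly.

\begin{lemma}\label{lem:thin}
If $C$ is loose and $\mu(C)\le2$, then $n(C)\le6a(C)$.
\end{lemma}
\begin{proof}
The intervals of the vertices in $C\cap W$ cover each time at most twice. So $r\ge n(C)/2$ of these vertices have pairwise disjoint intervals. Call them $x_1,\dots,x_r$ from left to right, and let $t_i=\max I_{x_i}$. We claim that for each $i\le r-2$, some $y\in N(C)$ has $\max I_y\in(t_i,t_{i+1}]$. These vertices are distinct and active, so the claim gives $n(C)\le2a(C)+4\le6a(C)$.

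Suppose the claim fails for $i$. The time $t=t_{i+1}$ lies in the core. Let $U=\{y\in C\mid I_y\subseteq(t_i,t]\}$, which contains $x_{i+1}$. Every $y\in N(U)\setminus B_t$ has $\max I_y\in(t_i,t]$. So it lies in $C\setminus U$, and hence in $(C\cap B_{t_i})\setminus\{x_i\}$. Consequently,
\[
 N(U)\subseteq W,\qquad|N(U)\setminus B_t|\le1\le|U\cap B_t|,\qquad|N(U)\cap C|\le2.
\]
If $e(C)\le0$, then $|N(U)|+\td(U)\le|N(C)|+2+h(C)\le k$. If $s(C)>K$, then $|N(U)|+\mu(U)\le|N[C]\cap B_t|+3\le k$. Both cases contradict Lemma~\ref{lem:jump}.
\end{proof}

\subsection{Counting along the Forest Cover (Proof of Proposition~\ref{prop:piece})}

Put $\lambda(C)=|N(C)|+e^+(C)$. We first show that every piece of a type other than $\mathsf S_0$ satisfies the stronger bound
\begin{equation}\label{eq:strong}
 n(C)\le\poly(\lambda(C))\cdot2^{h(C)/2}.
\end{equation}
We go through the list \eqref{eq:types} from right to left. Its length is an absolute constant, so the polynomial may grow from one type to the next. We write $h,e,\lambda$ for the values at $C$.

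\paragraph{Flat pieces and types $\mathsf M_1,\mathsf M_2$.}
If $C$ is flat, each vertex of $C\cap W$ is the top of a descendant that meets $B_\alpha$. By Lemma~\ref{lem:few}(3), $n(C)\le h\cdot(3(|N(C)|+h)+1)$, which implies \eqref{eq:strong}. Types $\mathsf M_1$ and $\mathsf M_2$ are covered by Lemma~\ref{lem:thin}.

\paragraph{Type $\mathsf M_3$.}
Let $Y$ consist of the tops of all pieces in $\bigcup_{j<h}\D_j(C)$. By Lemma~\ref{lem:growth}, $|Y|\le\poly(\lambda)\,2^{h/2}$. Every component $D$ of $C-Y$ that meets $W$ is a piece, and it is flat or of type $\mathsf M_1$ or $\mathsf M_2$. If it is flat, then $n(D)\le\mu(C)=3$. So $n(D)\le6a(D)$ in all cases. As each $B_t$ contains at most three vertices of $C$, each vertex of $Y\cup N(C)$ is active for at most six such $D$. Hence $n(C)\le|Y|+36(|Y|+|N(C)|)$.

\medskip
For the remaining types, consider $D\in\D_j(C)$. By Lemma~\ref{lem:few}(2), at most $6(|N(D)|+1)^2$ of its children are pieces. Those of a later type satisfy \eqref{eq:strong}, and their value of $\lambda$ is at most $\lambda(D)+1$. Every vertex of $C\cap W$ is the top of some such $D$ or lies in such a child. Therefore
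\begin{equation}\label{eq:rec}
 n(C)\le2^{h/2}\sum_{j\ge0}\ \sum_{D\in\D_j(C)}2^{-j/2}\poly(\lambda(D)),
\end{equation}
where $\lambda(D)\le\lambda+j$.

\paragraph{Types $\mathsf M_4,\dots,\mathsf M_{K+1}$.}
Since $7/5<\sqrt2$, Lemma~\ref{lem:growth} bounds the double sum in \eqref{eq:rec} by $\poly(\lambda)$.

\paragraph{Types $\mathsf S_K,\dots,\mathsf S_1$.}
Lemma~\ref{lem:growth} gives both $|\D_j(C)|\le\poly(\lambda)\,2^{j/2}$ and $|\D_j(C)|\le2^e$. As $e\le\lambda$, the double sum is at most
\[
 \sum_{j\le2e}\poly(\lambda+j)+\sum_{j>2e}2^{e-j/2}\poly(\lambda+j)\le\poly(\lambda).
\]
This completes the proof of \eqref{eq:strong}.

\paragraph{Type $\mathsf S_0$.}
Group the pieces $D\in\D_j(C)$ by $\rho=e-e(D)$, where $0\le\rho<e$. Then $|N(D)|=|N(C)|+j-\rho$, so $\lambda(D)\le|N(C)|+|j-\rho|+(e-\rho)$. By Lemma~\ref{lem:growth}, the size of the group is at most
\[
 \poly(|N(C)|)\cdot2^{\min\{j,\rho\}}=\poly(|N(C)|)\cdot2^{(j+\rho-|j-\rho|)/2}.
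\]
Substituting into \eqref{eq:rec} gives
\[
 n(C)\le2^{(h+e)/2}\sum_{0\le\rho<e}\ \sum_{j\ge0}2^{-(e-\rho)/2-|j-\rho|/2}\poly\bigl(|N(C)|+|j-\rho|+e-\rho\bigr).
\]
The terms decay geometrically in both $e-\rho$ and $|j-\rho|$, so this double sum is at most $\poly(|N(C)|)$. \qed

\subsection{Assembling the Decomposition}\label{app:assemble}

Call $B\subseteq V(G)$ \emph{$i$-linked} if every separation $(P,Q)$ of $G$ satisfies
\[
 \min\{|B\cap P|,|B\cap Q|\}\le i\,|P\cap Q|.
\]
Call a feasible set $R$ \emph{good} if $N(R)$ is $d(\tp(R))$-linked. The set $V(G)$ is good.

\begin{lemma}\label{lem:phase}
Let $R$ be good, let $i=d(\tp(R))$, and take a sweep of least cost for $R$.
\begin{enumerate}
\item Every component $R'$ of $R\setminus W$ is good, has $d(\tp(R'))>i$, and satisfies $N(R')\subseteq B_t$ for some time $t$.
\item $|R\cap W|\le2^{q-k/2}\sum_{j=i}^q\poly(j)\,2^{-j/2}$.
\end{enumerate}
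\end{lemma}
\begin{proof}
(1) The interval $I_{R'}$ is a single time $t$. All neighbours of $R'$ lie in $W$ and hence in $B_t$. Restricting the sweep to $N[R']$ shows that $R'$ is feasible. Since $v\in W$, we have $v\prec\tp(R')$.

It remains to show that $B_t$ is $(i+1)$-linked. Let $(P,Q)$ be a separation of $G$ of order $r$. As $X$ is $i$-linked, we may assume $|X\cap P|\le ir$. The restriction of $(P,Q\cup X)$ to $V(H)$ is then a separation of $H$ of order at most $(i+1)r$, and Lemma~\ref{lem:lean} applies.

(2) Let $Y$ be the set of vertices $y$ of $G$ with $y\preceq x$ for some $x\in X\cup\{v\}$. Let $j\ge i$. The vertices $y\in Y$ with $d(y)=j$ are the tops of those descendants of $V(G)$ at distance $j-1$ that meet $X\cup\{v\}$. By Lemma~\ref{lem:branches} with $B=X$ and $r=ij$, there are at most $3j^2+2$ of them.

Let $C$ be a component of $R\setminus Y$ that meets $W$. Let $y$ be the deepest vertex of $Y$ with $y\prec\tp(C)$, and let $j=d(y)$. As $v$ is a candidate for $y$, we have $j\ge i$. Every $x\in N(C)$ lies in $Y$ and is comparable with a vertex of $C$. Since $Y$ is closed under taking ancestors, it follows that $x\preceq y$. Thus $C$ is a piece with $|N(C)|\le j$, and it is a component of $H-\{x\mid x\preceq y\}$. By Lemma~\ref{lem:few}(2), at most $6j^2$ sets $C$ belong to a given $y$.

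Apply Proposition~\ref{prop:piece} with $C_0=C$ and $h_0=q-j$. Since $e^+(C)\le q-k+2$, we get
\[
 n(C)\le\poly(j)\cdot2^{q-k/2-j/2}.
\]
The factor $2^{q-k/2-j/2}$ is at least $1$, so it also pays for the vertex $y$ itself. Summing over all $y\in Y$ with $d(y)\ge i$ proves (2).
\end{proof}

For each good set $R$, we now define recursively a rooted tree decomposition of $G[N[R]]$ whose root bag contains $N(R)$. Take the bags $B_1,\dots,B_m$ of a sweep of least cost, as a path rooted at $B_1$. For each component $R'$ of $R\setminus W$, attach the decomposition for $R'$ below a bag $B_t\supseteq N(R')$. This is possible by Lemma~\ref{lem:phase}(1), and the width is less than $k$.

Consider the result for $R=V(G)$. A root-to-leaf path passes through a sequence of good sets $R$ whose values $i=d(\tp(R))$ strictly increase. The new vertices contributed by each of them lie in its set $R\cap W$. By Lemma~\ref{lem:phase}(2), the depth is at most
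\[
 2^{q-k/2}\sum_{i\ge1}\ \sum_{j\ge i}\poly(j)\,2^{-j/2}=O(2^{q-k/2}).
\]
This proves Proposition~\ref{prop:upper}. Together with Proposition~\ref{prop:lower} and Theorem~\ref{thm:equiv}, it proves Theorem~\ref{thm:depth}. \qed

\begin{thebibliography}{99}

\bibitem{ADW}
S.~Abramsky, A.~Dawar, and P.~Wang. The pebbling comonad in finite model theory. In \emph{LICS}, 2017.

\bibitem{AF}
I.~Adler and E.~Fluck. Monotonicity of the cops and robber game for bounded depth treewidth. In \emph{MFCS}, 2024. arXiv:2402.09139.

\bibitem{AFSS}
I.~Adler, E.~Fluck, T.~Seppelt, and G.~L. Spitzer. Going deep and going wide: Counting logic and homomorphism indistinguishability over graphs of bounded treedepth and treewidth. \emph{Logical Methods in Computer Science}, 22(2):33:1--33:48, 2026.

\bibitem{BD}
P.~Bellenbaum and R.~Diestel. Two short proofs concerning tree-decompositions. \emph{Combinatorics, Probability and Computing}, 11(6):541--547, 2002.

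\bibitem{BK}
B.~A. Berendsohn and L.~Kozma. Splay trees on trees. In \emph{SODA}, 2022. arXiv:2010.00931.

\bibitem{BH}
H.~L. Bodlaender and T.~Hagerup. Parallel algorithms with optimal speedup for bounded treewidth. \emph{SIAM Journal on Computing}, 27(6):1725--1746, 1998.

\bibitem{BP}
M.~Boja\'nczyk and M.~Pilipczuk. Optimizing tree decompositions in MSO. \emph{Logical Methods in Computer Science}, 18(1), 2022.

\bibitem{Bose}
P.~Bose, J.~Cardinal, J.~Iacono, G.~Koumoutsos, and S.~Langerman. Competitive online search trees on trees. In \emph{SODA}, 2020.

\bibitem{DJR}
A.~Dawar, T.~Jakl, and L.~Reggio. Lov\'asz-type theorems and game comonads. In \emph{LICS}, 2021.

\bibitem{Dvorak}
Z.~Dvo\v{r}\'ak. On recognizing graphs by numbers of homomorphisms. \emph{Journal of Graph Theory}, 64(4):330--342, 2010.

\bibitem{FSS}
E.~Fluck, T.~Seppelt, and G.~L. Spitzer. Going deep and going wide: Counting logic and homomorphism indistinguishability over graphs of bounded treedepth and treewidth. In \emph{CSL}, pages 27:1--27:17, 2024. arXiv:2308.06044.

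\bibitem{Furer}
M.~F\"urer. Weisfeiler--Lehman refinement requires at least a linear number of iterations. In \emph{ICALP}, pages 322--333, 2001.

\bibitem{Grohe}
M.~Grohe. Counting bounded tree depth homomorphisms. In \emph{LICS}, pages 507--520, 2020.

\bibitem{Jia}
B.~Jia. Excluding long paths. arXiv:1503.08258, 2015.

\bibitem{Thomas}
R.~Thomas. A Menger-like property of tree-width: The finite case. \emph{Journal of Combinatorial Theory, Series B}, 48(1):67--76, 1990.

\end{thebibliography}
\end{document}
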